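\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\E{{\mathsf E}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\st{\mathop{\rm st}}

\title{On the Balog--Wooley decomposition for the quantities $D^+$, $D^\times$ and the equation $uv=y+z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We show that every finite $A\subset\R$ is a disjoint union of sets $B$, $C$ with $D^+(B),D^\times(C)\ll|A|^{1/2-\kappa}$, where $\kappa>0$ is an absolute constant. The earlier exponents were $3/5$ (Shkredov) and $1/2$ (Shakan). The main tool is an inverse theorem for the Szemer\'edi--Trotter bound in the case when both the points and the lines form Cartesian products. It also shows that $a_1a_2=a_3+a_4$ has $O(|A|^{8/3-\kappa})$ solutions in $A$.
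}

\section{Introduction}

The sum--product problem of Erd\H{o}s and Szemer\'edi \cite{ES} asks how small the sets
$$A+A=\{a+a':a,a'\in A\},\qquad AA=\{aa':a,a'\in A\}$$
can be at the same time. For finite $A\subset\R$ see \cite{Bloom} for lower bounds and \cite{BSSZ} for constructions. A finer measure of additive structure is given by the {\it energies}
$$\E^+(A,B)=\sum_x r_{A-B}(x)^2,\qquad \E^+_3(A)=\sum_x r_{A-A}(x)^3,$$
where $r_{A-B}(x)$ counts the pairs $(a,b)\in A\times B$ with $a-b=x$. The functions $r_{A+B}$, $r_{AB}$ and the multiplicative energies $\E^\times$, $\E^\times_3$ are defined likewise. We use Vinogradov's symbol $\ll$, and $\lesssim$ hides powers of $\log|A|$ as well.

Balog and Wooley \cite{BW} discovered that the sum--product phenomenon has the following energy form.

\begin{theorem}\label{t:BW}
Every finite $A\subset\R$ has a partition $A=B\sqcup C$ with
$$\max\{\E^+(B,B),\E^\times(C,C)\}\lesssim|A|^{3-2/33}.$$
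\end{theorem}

Better exponents were found in \cite{KS,RSS,Shakan,Xue,Bloom}. Shkredov \cite{Shkredov} proved a decomposition for the Szemer\'edi--Trotter parameters $D^+$, $D^\times$ (see Definition \ref{d:D}). They control the common energies of a set with all other sets at once.

\begin{theorem}\label{t:Shkredov}
Every finite $A\subset\R$ has a partition $A=B\sqcup C$ with
$$\max\{D^+(B),D^\times(C)\}\lesssim|A|^{3/5}.$$
The exponent cannot be smaller than $1/4$.
\end{theorem}

To our knowledge, the best result so far is due to Shakan \cite{Shakan}.

\begin{theorem}\label{t:Shakan}
Theorem \ref{t:Shkredov} holds with $1/2$ in place of $3/5$. Moreover, $A$ is a union of two sets $A'$, $A''$ of size at least $|A|/2$ with $D^+(A')D^\times(A'')\lesssim|A|$.
\end{theorem}

Progressions show that the last inequality is sharp. The exponent $1/2$ is also a real barrier. Bloom \cite{Bloom} extended this inequality to $D^+(A')D^+(f(A''))$ for any strictly convex function $f$, and in that generality $1/2$ is best possible (see section \ref{sec:main}). Our main result is that for sums and products one can go below $1/2$. In fact there is a power saving everywhere between the two progressions.

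\begin{theorem}\label{t:main}
There is an absolute constant $\kappa>0$ such that every finite $A\subset\R$ has a partition $A=B\sqcup C$ with
\begin{equation}\label{f:main}
\max\{D^+(B),D^\times(C)\}\ll|A|^{1/2-\kappa}.
\end{equation}
More generally, for each $\theta\in(0,1)$ there is $\kappa(\theta)>0$ such that every finite $A\subset\R$ has a partition with
$$D^+(B)\ll_\theta|A|^{\theta-\kappa(\theta)},\qquad D^\times(C)\ll_\theta|A|^{1-\theta-\kappa(\theta)}.$$
The exponent in (\ref{f:main}) cannot be smaller than $1/3$.
\end{theorem}

This improves the exponents $7/2$ and $11/4$ which follow from Theorem \ref{t:Shakan}.

\begin{corollary}\label{c:energy}
For an absolute constant $\kappa>0$, every finite $A\subset\R$ has a partition $A=B\sqcup C$ with
$$\max\{\E_3^+(B),\E_3^\times(C)\}\ll|A|^{7/2-\kappa},\qquad \max\{\E^+(A,B),\E^\times(A,C)\}\ll|A|^{11/4-\kappa}.$$
\end{corollary}

Theorems \ref{t:Shkredov} and \ref{t:Shakan} rest on one consequence of the Szemer\'edi--Trotter theorem. If $0\notin U\cup V$, then the equation
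\begin{equation}\label{f:eq}
uv=y+z,\qquad u\in U,\ v\in V,\ y\in Y,\ z\in Z,
\end{equation}
has $O((|U||V||Y||Z|)^{2/3})$ solutions. This is attained by intervals of integers with $|Y|=|Z|=|U||V|$. We prove that every nearly extremal example has the same proportions, and also has products with few representations.

\begin{theorem}\label{t:inverse}
For any $\eps\in(0,1)$ there are $\kappa>0$ and $N_0$ with the following property. Let $N\ge N_0$, and let $U,V\subset\R\setminus\{0\}$ and $Y,Z\subset\R$ have sizes between $N^\eps$ and $N$. Let $X$ be a set of solutions of (\ref{f:eq}) with $|X|\ge N^{-\kappa}(|U||V||Y||Z|)^{2/3}$. Then

{\rm(i)} both $|Y|$ and $|Z|$ lie between $N^{-\eps}|U||V|$ and $N^{\eps}|U||V|$;

{\rm(ii)} some solution in $X$ satisfies $r_{UV}(uv)<N^\eps$.
\end{theorem}

In particular, by (i), the equation $a_1a_2=a_3+a_4$ has $O(|A|^{8/3-\kappa})$ solutions in any finite $A\subset\R$.

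The idea is as follows. Regard $(u,y)$ as a point and $(v,z)$ as a line. In an extremal configuration the slope $v$ and the intercept $z$ are nearly independent. Also $v=p/q$, where $p$ and $q$ are the gaps in $y$ and in $u$ between nearby points of the line, and these gaps are nearly independent too. A varying prime factor of $q$ would then divide the denominators of both $v$ and $z$. So $q$ has negligible height, and we show that this is possible only when $|Y|$ and $|Z|$ are close to $|U||V|$.

The use of heights and the product formula against extremal incidence configurations comes from the recent power saving for unit distances \cite{OpenAI}. So do the ideas of conditioning away a small residual dependence and of forming the field of elements of negligible height. We use no result of that paper, and our situation differs in that extremal examples exist. Cells made of intervals go back to Solymosi and Tardos \cite{SolT}, and cells of extremal configurations were studied by Katz and Silier \cite{KatzS}. We work with Hrushovski's coarse dimension \cite{Hr,BB}. Ultraproducts with a rescaled product formula are studied in \cite{GVF}.

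The proof uses compactness and gives no numerical value of $\kappa$. Whether the true exponent in (\ref{f:main}) is $1/3$ remains open.

\section{Notation}

In sections \ref{sec:prelim}--\ref{sec:proof} we use an ultrapower of the universe $(V_{\omega+\omega},\in)$ along a nonprincipal ultrafilter on $\N$. Its elements are called {\it internal}. It is $\aleph_1$--saturated: countably many first order conditions can be satisfied together if any finitely many of them can. We write $\R^*$, $\N^*$ for the nonstandard reals and positive integers, and $\st$ for the standard part. The letter $\eta$ always denotes a small standard positive rational.

Fix an infinite $N\in\N^*$. A {\it base} is a countable family $\cB$ of internal objects which contains $N$, and $\cB e$ is $\cB$ with $e$ adjoined. Two tuples are {\it conjugate} over $\cB$, written $e\equiv_\cB e'$, if they satisfy the same formulas with parameters in $\cB$. In this case, for any $f$ there is $f'$ with $(e,f)\equiv_\cB(e',f')$. For a hyperfinite set $X$ and a tuple $e$ put
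$$\dim X=\st(\log_N|X|),\qquad \dim(e/\cB)=\inf\{\dim X:\ e\in X,\ X\text{ is $\cB$--definable}\}.$$
One may think of $\dim$ as entropy divided by $\log N$. If $\dim(e/\cB)<\infty$, we say that $e$ is {\it independent} of $f$ over $\cB$, and write $e\perp_\cB f$, when $\dim(e/\cB f)=\dim(e/\cB)$. Here $f$ may be any tuple or base. The current base is omitted from the notation, so that $e\perp_I f$ means $e\perp_{\cB I}f$.

Let $K$ be a number field and $W$ its set of places. For $w\in W$ let $|\cdot|_w$ extend the usual or a $p$--adic absolute value, and put $m_w=[K_w:\mathbb Q_w]/[K:\mathbb Q]$. The archimedean weights $m_w$ sum to $1$. The {\it product formula} and the {\it height} are
$$\sum_w m_w\log|\alpha|_w=0\quad(\alpha\ne0),\qquad h(\alpha)=\sum_w m_w\log\max\{1,|\alpha|_w\}.$$
One has $h(1/\alpha)=h(\alpha)$, $h(\alpha\beta)\le h(\alpha)+h(\beta)$ and $h(\alpha\pm\beta)\le h(\alpha)+h(\beta)+\log2$, see \cite[Chapter 1]{BG}. Logarithms are natural.

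\section{Preliminaries}\label{sec:prelim}

\begin{definition}\label{d:D}
For a finite $A\subset\R$, let $D^+(A)$ be the least $D\ge0$ such that
$$|\{x\in A-G:|A\cap(G+x)|\ge\tau\}|\le D|A||G|^2\tau^{-3}$$
for all finite $G\subset\R$ and $\tau\ge1$. Define $D^\times(A)$ in the same way using $x\in A/G$ and $|A\cap xG|$.
\end{definition}

The Szemer\'edi--Trotter theorem \cite{SzT} says that $m$ points and $n$ lines in $\R^2$ have $O((mn)^{2/3}+m+n)$ incidences. Apply it to (\ref{f:eq}) with $m=|U||Y|$ and $n=|V||Z|$. Any three unknowns determine the fourth, so there are also at most $\min\{n\sqrt m,m\sqrt n\}$ solutions. Together these estimates give the bound $O((mn)^{2/3})$. Hence, over any base, every finite--dimensional real solution of $uv=y+z\ne0$ satisfies
\begin{equation}\label{f:ST}
3\dim(u,v,y,z)\le2(\dim u+\dim v+\dim y+\dim z).
\end{equation}
We also need a result of Roche--Newton and Rudnev \cite{RNR}, see also \cite{MRS}.

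\begin{lemma}\label{l:RNR}
For finite $S\subset\R$, the equation $(s_1-s_2)(s_3-s_4)=(s_5-s_6)(s_7-s_8)\ne0$ has $O(|S|^6\log|S|)$ solutions in $S$.
\end{lemma}

\begin{lemma}\label{l:dim}
Let $e,f$ have finite dimension over $\cB$.

{\rm(a)} $\dim(e,f/\cB)=\dim(e/\cB f)+\dim(f/\cB)$.

{\rm(b)} If $X_1\supseteq X_2\supseteq\cdots$ are hyperfinite sets of dimension at least $\mu\ge0$, then their intersection contains an element of dimension at least $\mu$ over $\cB$.

{\rm(c)} For any base $\cC\supseteq\cB$ and any $\cB$--definable $\R^*$--valued function $\phi$ there is $e'\equiv_\cB e$ with $e'\perp_\cB\cC$ and $\phi(e')\le\phi(e)$.
\end{lemma}
\begin{proof}
For (a) and (b) see \cite{Hr} or \cite[Section 2.1]{BB}. The continuity required there holds because cardinality is definable. For (c), let $X\ni e$ be hyperfinite and $\cB$--definable, and let $\mu<\dim(e/\cB)$ be rational. At most $N^\mu$ elements $x\in X$ satisfy $|\{x'\in X:\phi(x')\le\phi(x)\}|\le N^\mu$, so $e$ is not one of them. Now apply (b) over $\cC$ to the sets $\{x'\in X:\phi(x')\le\phi(e)\}$.
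\end{proof}

By (a), independence of finite--dimensional tuples is symmetric and obeys the usual chain rule. A {\it free conjugate} of $f$ over $\cB$ is a conjugate $f'$ such that $e\perp_\cB f'$, where $e$ lists the finite--dimensional tuples under consideration. It exists for any $f$: apply (c) to $e$ and conjugate back. A tuple of positive dimension has infinitely many conjugates.

Suppose that a finite--dimensional tuple $\xi$ has been fixed. We call $\cC\supseteq\cB$ an {\it admissible extension} of $\cB$ if $\xi\perp_\cB\cC$. By (a), it does not change the dimension of any $e$ with $\dim(e/\cB\xi)=0$. The next lemma, an energy increment argument, turns independence into orthogonality.

\begin{definition}\label{d:rich}
A base $\cC$ is {\rm rich} for $e$ if the following holds. For any $\cC$--definable real Hilbert space $\cH$, any $\cC e$--definable $f\in\cH$ of finite norm and any $\eta$, there is a $\cC$--definable $f_\eta\in\cH$ of finite norm such that
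$$|\langle f-f_\eta,g\rangle|\le\eta\|g\|\qquad\text{for all }g\in\cH\text{ with }e\perp_\cC g.$$
\end{definition}

\begin{lemma}\label{l:rich}
If $\dim(e_i/\cB\xi)=0$ for $i=1,2,\dots$, then some admissible extension $\cC$ of $\cB$ is rich for every $e_i$.
\end{lemma}
\begin{proof}
We enlarge the base in countably many steps, arranged so that every quadruple $(i,\cH,f,\eta)$ that becomes available is treated at some step. Let $\cC'$ be the base at that step. Among the vectors $f'\in\cH$ with $\xi\perp_{\cC'}f'$, choose $f_\eta$ for which $\st\|f-f_\eta\|^2$ is within $\eta^2/2$ of the infimum, and adjoin it. The union $\cC$ of all the bases is admissible.

Suppose that $\|g\|=1$, $e_i\perp_\cC g$ and $\langle f-f_\eta,g\rangle>\eta$. Passing to a free conjugate of $g$ over $\cC e_i$, we may assume $\xi\perp_\cC g$. Then $f'=f_\eta+\eta g$ satisfies $\xi\perp_{\cC'}f'$ and $\|f-f'\|^2<\|f-f_\eta\|^2-\eta^2$, a contradiction.
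\end{proof}

\section{Extremal configurations}\label{sec:extremal}

An {\it extremal configuration} consists of an internal number field $K\subset\R^*$, hyperfinite sets $U,V\subset K\setminus\{0\}$ and $Y,Z\subset K$ of finite positive dimensions $a,b,c,d$, and an internal set $X$ of solutions of (\ref{f:eq}) with
$$T:=\dim X=\tfrac23(a+b+c+d).$$
All bases will contain these objects. Let $\xi=(u,v,y,z)\in X$ be {\it generic}, that is $\dim\xi=T$, and put $x=uv$. By (\ref{f:ST}), the coordinates of $\xi$ have dimensions $a,b,c,d$. The definition is symmetric under $u\leftrightarrow v$ and under $y\leftrightarrow z$. We view $\ell=(v,z)$ as a line through the point $(u,y)$ and put
$$k=T-b-d,\qquad s=a-k=a+b+d-T.$$
Then $2(a+c)=T+2k$ and $k\le\dim(\xi/\ell)\le\min\{a,c\}$. Our goal is to prove that $s=0$.

\begin{lemma}\label{l:k}
We have $k>0$.
\end{lemma}
\begin{proof}
Three coordinates determine $\xi$, so $b,d\ge T-a-c=T/2-k$. Since $b+d=T-k$, we get $k\ge0$. Suppose $k=0$. Then $a+c=b=d$, and $u,y,z$ are independent. Let $\xi'$ be a free conjugate of $\xi$ over $z$. Then $u,y,u',y',z$ are independent, and
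$$v'=\alpha v+\beta,\qquad \alpha=u/u',\qquad\beta=(y'-y)/u'.$$
As $\dim(v/\alpha,\beta)=b$, the line with coefficients $\alpha,\beta$ contains at least $N^{b-\eta}$ points of $V\times V$. By the Szemer\'edi--Trotter theorem there are at most $N^{b+4\eta}$ such lines, so $\dim(\alpha,\beta)\le b$. Since $\dim(\alpha/\beta)\ge a$, it follows that $\dim\beta\le c$. Now (\ref{f:ST}) for $u'\beta=y'-y$ gives $3(a+2c)\le2(a+3c)$, contrary to $a>0$.
\end{proof}

Let $M$ be a power of two whose {\it exponent} $\mu=\st\log_NM$ is at most $a$. Such a number has dimension zero, so adjoining it to the base changes no dimensions. Cut $U$ into intervals by putting
$$I_M(u)=\bigl\lfloor M\,|\{u'\in U:u'<u\}|/|U|\bigr\rfloor.$$
These partitions are nested. For $I=I_M(u)$ we have $\dim I\le\mu$ and $\dim(u/I)\le a-\mu$. Define $J=J_{M'}(y)$ similarly, where $M'$ has exponent $\mu'\le c$. Both indices are monotone along a line, so
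\begin{equation}\label{f:mono}
\dim(I,J/\ell)\le\max\{\dim(I/\ell),\dim(J/\ell)\}.
\end{equation}
Two distinct points determine a line. Hence, if $\xi'\ne\xi$ is another element of $X$ with the same $\ell,I,J$, then
\begin{equation}\label{f:pair}
T\le\dim(\xi,\xi')=\dim(u,u',y,y')\le(2a-\mu)+(2c-\mu')=T+2k-\mu-\mu'.
\end{equation}

\begin{lemma}\label{l:cell}
Let $\phi$ be a $\cB$--definable function on $X$. There are a power of two $M$ of exponent $k$ and distinct solutions $\xi_i=(u_i,v,y_i,z)\equiv_\cB\xi$, $i=1,2,\dots$, with $\xi_1=\xi$ and $\phi(\xi_i)\le\phi(\xi)$, which all have the same $I=I_M(u_i)$ and $J=J_M(y_i)$. Moreover,

{\rm(a)} for $i\ne j$ we have $\dim(\xi_j/\xi_i)=0$, $\dim(u_i/I)=s$, $\dim(y_i/J)=c-k$ and
$$(u_i,u_j)\perp(y_i,y_j),\qquad u_i\perp_Iu_j,\qquad y_i\perp_Jy_j;$$

{\rm(b)} each of $u,v$ is independent of each of $y,z$;

{\rm(c)} $\dim I=\dim(I/\ell)=\dim J=\dim(J/\ell)=k$.
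\end{lemma}
\begin{proof}
If $M$ has exponent $k-\eta$, then $\dim(\xi/\ell,I,J)\ge\eta$ by (\ref{f:mono}). So Lemma \ref{l:dim}(c) provides infinitely many suitable conjugates. Saturation now gives $M$ of exponent $k$ and the sequence $\xi_i$. For any pair $\xi_i,\xi_j$, all the estimates used in (\ref{f:pair}) are equalities. This proves (a) and $\dim I=\dim J=k$. In particular $u\perp y$, and (b) follows by symmetry. Thus $\dim(u/\ell)=\dim(\xi/\ell)=k$.

Suppose $\dim(I/\ell)<k$. Then $\dim(u/I)>0$, so $k<a$. Refine $I$ to exponent $k+2\eta$ and coarsen $J$ to exponent $k-\eta$. For small $\eta$, (\ref{f:mono}) shows that $\xi$ has positive dimension over $\ell$ and the new indices. Then (\ref{f:pair}) gives $T\le T-\eta$, which is false. The proof for $J$ is the same.
\end{proof}

Two solutions are {\it neighbours} if they share one of the coordinates $u,v$ and one of the coordinates $y,z$.

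\begin{lemma}\label{l:path}
Let $\phi$ be as above, and let $t$ be one of the coordinates $u,v,y$. There is a chain $\xi=\xi^0,\xi^1,\xi^2,\xi^3$ of conjugates of $\xi$ such that consecutive terms are neighbours, $\phi(\xi^i)\le\phi(\xi)$, and the coordinate $t^3$ of $\xi^3$ is independent of $\xi$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{l:cell} and adjoin $M$ to the base. Let $\xi^1$ be a free conjugate of $\xi$ over $\ell$, with indices $I^1,J^1$. Then $\dim(I^1/\xi)=k$. Choose $\xi^*$ with $(\xi^1,\xi^*)\equiv(\xi_1,\xi_2)$, and let $(\xi^2,\xi^3)$ be a free conjugate of $(\xi^1,\xi^*)$ over $(u^1,y^1)$. By Lemma \ref{l:dim}(c) we can ensure that $\phi$ does not increase along the chain. Now $u^3$ has index $I^1$, and $\dim(u^3/\xi,\xi^1)=\dim(u_2/u_1,y_1)=s$. Hence $\dim(u^3/\xi)\ge k+s=a$, that is $u^3\perp\xi$. Likewise $y^3\perp\xi$. For $t=v$ interchange $u$ and $v$.
\end{proof}

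For $\alpha\beta\ne0$, the substitution
\begin{equation}\label{f:subst}
(u,v,y,z)\mapsto\Bigl(\frac u\alpha,\ \frac v\beta,\ \frac{y-\gamma}{\alpha\beta},\ \frac{z+\gamma}{\alpha\beta}\Bigr)
\end{equation}
produces an extremal configuration with the same dimensions. We use it to find the correct scale of heights. For infinite $H$, the elements $\alpha\in K$ with $h(\alpha)/H$ infinitesimal form a field, which we denote by $K_0$.

\begin{lemma}\label{l:scale}
After a substitution (\ref{f:subst}), there are a base $\cB_0$, a generic $\xi$ and a number $H\in\cB_0$, $H\ge1$, such that

{\rm(a)} $u,v,y,z$ have heights at most $H$;

{\rm(b)} if $H$ is infinite, there is no pair $\alpha\in U-U$, $\beta\in V-V$ with $\xi\perp\alpha$, $\xi\perp\beta$, $u\in\alpha K_0$ and $v\in\beta K_0$.
\end{lemma}
\begin{proof}
The quantity
$$\varrho(\xi,\xi')=h(u'/u)+h(v'/v)+h((y'-y)/x)$$
is invariant under (\ref{f:subst}). Fix a standard $\eps>0$ with $4\eps<\min\{c,d\}$. There are at most $|X|^2$ distinct nonempty balls $\{\xi'\in X:\varrho(\xi,\xi')\le r\}$ with $\xi\in X$. So random sampling gives $X_0\subseteq X$, $|X_0|\le N^{2\eps}$, which meets every ball having at least $N^{-\eps}|X|$ elements. Put $X_0$ into the base, define $\phi(\xi)=1+\min_{\nu\in X_0}\varrho(\xi,\nu)$, and choose a generic $\xi$.

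Let $K_1$ be the field of elements of height $O(\phi(\xi))$. Write $\xi'\approx\xi''$ if $u''/u'$, $v''/v'$ and $(y''-y')/x'$ lie in $K_1$. This is an equivalence relation, and it implies $(z''-z')/x'\in K_1$.

We claim that $\xi'\approx\xi''$ whenever $\xi',\xi''$ are neighbouring conjugates of $\xi$ on which $\phi\le\phi(\xi)$. Suppose that $z'=z''$, the case $y'=y''$ being the same. Choose $\nu',\nu''\in X_0$ with $\xi'\approx\nu'$ and $\xi''\approx\nu''$. Then
$$\lambda'=\frac{z'-z(\nu')}{x(\nu')},\qquad\lambda''=\frac{z'-z(\nu'')}{x(\nu'')}$$
lie in $K_1$. Since $\dim(z'/\nu',\nu'')\ge d-4\eps>0$, there is a conjugate $\tilde z\ne z'$ of $z'$ over $\nu',\nu''$. By Lemma \ref{l:dim}(c), we can choose it so that the corresponding numbers satisfy $h(\tilde\lambda')+h(\tilde\lambda'')\le h(\lambda')+h(\lambda'')$. Therefore
$$x(\nu')/x(\nu'')=(\lambda''-\tilde\lambda'')/(\lambda'-\tilde\lambda')\in K_1.$$
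Hence $x'/x''\in K_1$, which for neighbours proves the claim.

Lemma \ref{l:path} now gives $\alpha,\beta,\gamma$, each independent of $\xi$, such that $u/\alpha$, $v/\beta$ and $(y-\gamma)/x$ lie in $K_1$. Taking free conjugates over $\xi$ one at a time, we get $\xi\perp(\alpha,\beta,\gamma)$. Adjoin these elements to the base and apply (\ref{f:subst}). Now $u,v,y,z\in K_1$.

Let $H$ be the least power of two with $H\ge1+\max\{h(u),h(v),h(y),h(z)\}$. Then $H=O(\phi(\xi))$. Each of the four heights is at most $\log2$ plus the sum of the other three. So either of the two coordinates of largest height determines $H$ up to finitely many choices. Applying (\ref{f:ST}) over $H$, we get $3(T-\dim H)\le3T-4\dim H$, where $H$ is regarded as an element. Thus it has dimension zero, and we adjoin it to obtain $\cB_0$. This proves (a).

Suppose that $\alpha,\beta$ are as in (b). As before, we may assume $\xi\perp(\alpha,\beta)$. Apply Lemma \ref{l:path} over $\cB_0\alpha\beta$ with $t=y$. Each difference $y^{i+1}-y^i$ equals $0$ or $x^{i+1}-x^i$, so $y-y^3\in\alpha\beta K_0$. Hence every conjugate $\xi'$ of $\xi$ over $\cB_0\alpha\beta y^3$ lies in the ball $\varrho(\xi,\xi')\le\eta H$. This ball therefore has dimension $T$ and meets $X_0$. So $\phi(\xi)\le1+\eta H$ for every $\eta$, contrary to $H=O(\phi(\xi))$.
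\end{proof}

\section{The proof of Theorem \ref{t:inverse}}\label{sec:proof}

Take $\cB_0,\xi,H$ from Lemma \ref{l:scale}. Its conclusions survive admissible extensions, so we may assume that $\cB_0$ is rich for $u$ and for $v$.

For an internal function $f$ on the set $W$ of places of $K$ put $\int f=H^{-1}\sum_wm_wf(w)$. Call $f$ {\it bounded} if $\int|f|$ is finite. Give the bounded functions the seminorm $\st\int|f|$, factor out its kernel and complete. The result is a Banach lattice whose norm is additive on positive elements. By Kakutani's theorem \cite{Kak} it is isometric, as a lattice, to $L^1(\Omega)$ for some measure space $\Omega$. Statements about points of $\Omega$ are meant up to null sets.

For $\alpha\ne0$ of height $O(H)$, let $[\alpha]$ denote the function $w\mapsto\log|\alpha|_w$ or its image in $L^1(\Omega)$. Put $[0]=-\infty$, and let $\chi$ be the indicator of the archimedean places. We have
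$$[\alpha\beta]=[\alpha]+[\beta],\qquad[\alpha\pm\beta]\le\max\{[\alpha],[\beta]\}+\chi\log2.$$
If $H$ is infinite, then $\chi=0$ in $L^1(\Omega)$. In this case the product formula shows that for nonzero $\alpha,\beta$
\begin{equation}\label{f:product}
[\alpha]\le[\beta]\text{ on }\Omega\iff[\alpha]=[\beta]\text{ on }\Omega\iff\alpha/\beta\in K_0.
\end{equation}

For a base $\cC\supseteq\cB_0$, let $\Omega(\cC)$ be the union of the supports of the countably many $\cC$--definable bounded functions. It always contains the support of $\chi$. The integral of a bounded $f\ge0$ outside $\Omega(\cC)$ equals $\inf_g\st\int(f-g)^+$, taken over $\cC$--definable bounded $g\ge0$. Hence integrals and inequalities on $\Omega(\cC)$, or outside it, are preserved by conjugation over $\cC$.

The first lemma says that independent elements have no common primes beyond those known to the base.

\begin{lemma}\label{l:coprime}
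If $\cC$ is rich for $e$, $\cC'\supseteq\cC$ and $e\perp_\cC\cC'$, then $\Omega(\cC e)\cap\Omega(\cC')=\Omega(\cC)$.
\end{lemma}
\begin{proof}
Let $f,g\ge0$ be bounded and definable over $\cC e$ and $\cC'$, respectively. Apply Definition \ref{d:rich} to $F=\sqrt f\in L^2(W)$ and put $g_n=(g-nF_\eta^2)^+$. Where $g_n>0$ we have $|F_\eta|\le\sqrt{g/n}$. Thus
$$\int\min\{f,g_n\}\le\langle F,\sqrt{g_n}\rangle\le\eta\Bigl(\int g\Bigr)^{1/2}+n^{-1/2}\int g.$$
Outside $\Omega(\cC)$ we have $g_n=g$. Since $\eta$ and $n$ are arbitrary, $\min\{f,g\}=0$ there.
\end{proof}

{\it Until the end of Lemma \ref{l:climb} we assume that $s>0$.} Apply Lemma \ref{l:cell} over $\cB_0$ and put
$$q=u_2-u_1,\qquad p=y_2-y_1=vq.$$
Fix a standard $n$ with $2k/n<s$, and powers of two $1=M_0<M_1<\dots<M_n=M$ such that $M_j$ has exponent $jk/n$. Using Lemma \ref{l:rich}, choose admissible extensions
\begin{itemize}
\item $\cB$ of $\cB_0$, containing all $M_j$ and rich for $q$;
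\item $\cC_1$ of $\cB I$, rich for all $u_i$;
\item $\cC$ of $\cB IJ$, rich for all $u_i$ and all $y_i$.
\end{itemize}
The default base is now $\cB$, and $\Omega_0=\Omega(\cB)$. Parts (a)--(c) of Lemma \ref{l:cell} remain true over $\cB$. They imply that $v\perp_{\cB_0}\cC_1$. For $i\ne j$ they also imply that $u_i\perp_{\cC_1}u_j$, and that $u_i,u_j,y_i,y_j$ are independent over $\cC$, of dimensions $s,s,c-k,c-k$.

\begin{lemma}\label{l:outside}
Outside $\Omega_0$ we have $[u]\le0$ and $[q]=0$.
\end{lemma}
\begin{proof}
We use Lemma \ref{l:coprime} repeatedly. A point outside $\Omega(\cB_0)$ at which $[v]\ne0$ lies outside $\Omega(\cC_1)$. So at such a point at most one of the $[u_i]$ is nonzero.

Suppose that $[u_i]>0$ at a point outside $\Omega(\cB_0)$. Since $\xi_i\equiv_{\cB_0}\xi$, Lemma \ref{l:cell}(b) gives $[y_i]=[z]=0$ there. Then $u_iv=y_i+z$ yields $[u_i]\le-[v]$. By the previous paragraph, $\sum_i[u_i]^+\le|[v]|$ outside $\Omega(\cB_0)$. The infinitely many summands have equal integrals over this set, so they all vanish on it. In particular $[u]\le0$ and $[q]\le0$ outside $\Omega_0$.

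Now suppose that $[q]<0$ at a point outside $\Omega_0$. As $q\perp(y_1,y_2)$, we have $[p]=[y_1]=[y_2]=0$ there. Hence $[v]>0$, and $v\perp_{\cB_0}z$ gives $[z]=0$. Thus both $[u_1]$ and $[u_2]$ are at most $-[v]<0$, contrary to the first paragraph.
\end{proof}

On $\Omega_0$ we argue differently. At these places the points of $\ell$ are distributed in a way that the base $\cC$ predicts, and this fixes the size of the slope.

\begin{lemma}\label{l:inside}
If $v'\equiv_\cC v$, then $[v']=[v]$ on $\Omega_0$.
\end{lemma}
\begin{proof}
We work with functions on $W$. Fix a $\cB$--definable bounded $g\ge0$ and standard positive integers $\Lambda,m$. Consider the distribution function $\Gamma_w(t)$ equal to $1_{t\ge0}$ for nonarchimedean $w$ and to $\exp(-e^{-2t})$ for archimedean $w$. The matrix
$$\bigl(\Gamma_w(t-\log|\alpha-\beta|_w)\bigr)_{\alpha,\beta\in U}$$
is the matrix of an equivalence relation or a Gaussian kernel. So it is positive semidefinite with ones on the diagonal. The rows $\Psi_{w,t}(\alpha)$ of its square root are unit vectors. We regard $\Psi(\alpha)$ as a vector of finite norm in the Hilbert space of $\R^U$--valued functions on
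$$R=\{(w,t):|t|\le(\Lambda+2)g(w)\},$$
where we integrate in $w$ as above and in $t$ by Lebesgue measure. Put $\Phi=m^{-1}\sum_{i\le m}\Psi(u_i)$ and
$$F(w,t)=|\Phi(w,t)|^2=m^{-2}\sum_{i,j\le m}\Gamma_w(t-[u_i-u_j]).$$

By richness with $\eta=1/m$, each $\Psi(u_i)$ is the sum of a $\cC$--definable vector $f_i$ and an error $E_i$, where $|\langle E_i,f_i\rangle|\le\|f_i\|/m$ and $|\langle E_i,E_j\rangle|\le\|E_j\|/m$ for $j\ne i$. The first bound gives $\|E_i\|^2\le\|\Psi(u_i)\|^2+1$. The second then shows that $\Phi$ is within $O_{g,\Lambda}(m^{-1/2})$ of a $\cC$--definable vector.

Extend $v'$ to a conjugate of $(\xi_1,\dots,\xi_m)$ over $\cC$, and define $\Phi',F'$ accordingly. Then $\|\Phi-\Phi'\|\ll_{g,\Lambda}m^{-1/2}$. The same reasoning applies to the $y_i$, for which $y_i-y_j=v(u_i-u_j)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{f:FF}
\iint_R|F(w,t)-F'(w,t)|+\iint_R|F(w,t-[v])-F'(w,t-[v'])|\ll_{g,\Lambda}m^{-1/2}.
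\end{equation}

Let $\Delta=|[v]-[v']|$, and let $S$ be the set of places where $|[v]|\le g$ and $|[v']|\le g$. Since $F$ is nondecreasing in $t$, for $w\in S$ we have
$$\Delta\cdot\bigl(F(w,\Lambda g)-F(w,-\Lambda g)\bigr)\le\int_{|t|\le(\Lambda+1)g}|F(w,t-[v])-F(w,t-[v'])|\,dt.$$
By (\ref{f:FF}), the right side has integral $O_{g,\Lambda}(m^{-1/2})$ over $S$. On the other hand, Markov's inequality gives
$$g\cdot\bigl(1-F(w,\Lambda g)+F(w,-\Lambda g)\bigr)\le\frac gm+\frac1\Lambda\Bigl(m^{-2}\sum_{i\ne j}|[u_i-u_j]|+O(\chi)\Bigr).$$
Here $\int|[u_i-u_j]|=2h(u_i-u_j)/H\le6$. As $\Delta\le2g$ on $S$, we obtain
$$\int_S\Delta\le O_{g,\Lambda}(m^{-1/2})+O(1/\Lambda).$$
So $\int_S\Delta$ is infinitesimal. Applying this to $rg$ in place of $g$, we get $\st\int\min\{\Delta,g\}\le4/r$ for every $r\in\N$. Thus $\Delta=0$ on the support of $g$ in $\Omega$.
\end{proof}

Applying Lemmas \ref{l:outside} and \ref{l:inside} to $v=p/q$, we obtain
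\begin{align}
(u_1',u_2')\equiv_{\cC y_1y_2}(u_1,u_2)&\ \Longrightarrow\ [u_2'-u_1']=[q]\text{ on }\Omega,\label{f:q}\\
(y_1',y_2')\equiv_{\cC u_1u_2}(y_1,y_2)&\ \Longrightarrow\ [y_2'-y_1']=[p]\text{ on }\Omega_0.\label{f:p}
\end{align}

\begin{lemma}\label{l:infinite}
The number $H$ is infinite.
\end{lemma}
\begin{proof}
Work over $\cC y_1y_2$. Let $\beta_1=u_2$, and let $\beta_2$ be a free conjugate of $u_2$ over $u_1$. Then $u_1$ has dimension $s>0$ over $\beta_1,\beta_2$, so it has distinct conjugates $\alpha_1,\alpha_2,\alpha_3$ over them. These five numbers are distinct, and by (\ref{f:q}) the six functions $[\beta_j-\alpha_i]$ coincide on $\Omega$.

Suppose $H$ is finite. The archimedean places have total weight $1$. So by Markov's inequality there is a complex embedding in which the logarithms of all ten distances between our numbers are finite, and the six values $\log|\beta_j-\alpha_i|$ differ by infinitesimals. Translate $\alpha_1$ to the origin and take standard parts. We get two circles with distinct centres and three common points, which is impossible.
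\end{proof}

Formula (\ref{f:q}) says that a small interval of $U$ essentially lies in a translate of $qK_0$. We now spread this property to the whole of $U$.

\begin{lemma}\label{l:climb}
{\rm(a)} There is $\gamma\in(Y-Y)/(U-U)$ with $v\in\gamma K_0$ and $\dim(v/u,y,\gamma)\ge s$.

{\rm(b)} There are $u_0\in U$ and $q_0\in U-U$ with $(u_0,q_0)\perp\xi$ and $u\in u_0+q_0K_0$.
\end{lemma}
\begin{proof}
Put $\zeta=(\xi,q)$, $I_j=I_{M_j}(u)$ and $J_j=J_{M_j}(y)$. By Lemma \ref{l:cell}(c) and (\ref{f:mono}),
\begin{equation}\label{f:levels}
\dim(I_j/\ell)=\dim(J_j/\ell)=\dim(I_j,J_j/\ell)=jk/n.
\end{equation}
A {\it frame of level $j$} for $\zeta$ is a triple $u_0\in U$, $q_0\in U-U$, $y_0\in Y$ of heights $O(H)$ such that
\begin{gather*}
(u_0,q_0)\perp_{I_j}\zeta,\qquad[u-u_0]\le[q_0]=[q]\text{ on }\Omega,\\
y_0\perp_{J_j}\zeta,\qquad[y-y_0]\le[vq]\text{ on }\Omega_0.
\end{gather*}
Either $(u_0,q_0)$ or $y_0$ may be replaced by any conjugate over $\zeta$.

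We first construct a frame of level $n$. Take successively free conjugates $u_0$ of $u_2$ over $\cC y_1y_2u_1$, $(u_1',u_2')$ of $(u_1,u_2)$ over $\cC y_1y_2$, and $y_0$ of $y_2$ over $\cC u_1u_2y_1$. Put $q_0=u_2'-u_1'$. The relations on $\Omega$ and $\Omega_0$ follow from (\ref{f:q}) and (\ref{f:p}). The independence holds because
$$\dim(u_0,u_1',u_2'/\cC\zeta)=3s\ge\dim(u_0,u_1',u_2'/I),\qquad\dim(y_0/\cC\zeta)=c-k\ge\dim(y_0/J).$$
Now $\gamma=p/q_0$ satisfies $[\gamma]=[v]$ and $\dim(v/u,y,\gamma)\ge\dim(u_2/u_1,y_1,y_2,q_0)=s$. This proves (a).

Suppose that a frame of level $j\ge1$ exists. Let $\zeta'=(\xi',q')$ be any conjugate of $\zeta$ over $\ell,I_{j-1},J_{j-1}$ with $u'\ne u$, and denote its indices by $I_j',J_j'$. We claim that
\begin{equation}\label{f:step}
[u'-u]=[q']=[q]\quad\text{on }\Omega.
\end{equation}
Take a frame $f'=(u_0',q_0',y_0')$ of level $j$ for $\zeta'$. Replacing its two parts by free conjugates over $\zeta'$, we have
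\begin{equation}\label{f:free}
(u_0',q_0')\perp_{I_j'}(\zeta,\zeta',\gamma),\qquad y_0'\perp_{J_j'}(\zeta,\zeta',\gamma,u_0',q_0').
\end{equation}
The pair $(I_j',J_j')$ has dimension at most $2k/n$ over $(u,y)$. Therefore
$$\dim(v/u,y,\gamma,f')\ge\dim(v/u,y,\gamma,I_j',J_j')\ge s-2k/n>0.$$
So there is a conjugate $(\tilde\zeta,\tilde\zeta')$ of $(\zeta,\zeta')$ over $u,y,\gamma,f'$ with $\tilde v\ne v$. Both lines pass through $(u,y)$, whence
$$(v-\tilde v)(u'-u)=(y'-\tilde y')-\tilde v(u'-\tilde u').$$
Since $v,\tilde v\in\gamma K_0$, we have $[v-\tilde v]=[\tilde v]=[v]$. Since $f'$ is a frame for both $\zeta'$ and $\tilde\zeta'$, we have $[u'-\tilde u']\le[q']$ and $[y'-\tilde y']\le[vq']$ on $\Omega_0$. Hence $[u'-u]\le[q']$ on $\Omega_0$. Outside $\Omega_0$ the same inequality follows from Lemma \ref{l:outside}. By (\ref{f:product}), $[u'-u]=[q']$. The assumptions on $\zeta$ and $\zeta'$ are symmetric, so (\ref{f:step}) is proved.

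Now let $\zeta'$ be a free conjugate of $\zeta$ over $\ell,I_{j-1},J_{j-1}$. By (\ref{f:levels}), $\dim(I_j'/\zeta)\ge k/n\ge\dim(I_j'/I_{j-1})$. So $u'\ne u$ and $I_j'\perp_{I_{j-1}}\zeta$, and (\ref{f:free}) gives $(u_0',q_0')\perp_{I_{j-1}}\zeta$. In the same way $y_0'\perp_{J_{j-1}}\zeta$. By (\ref{f:step}) and $y'-y=v(u'-u)$, the triple $f'$ is a frame of level $j-1$ for $\zeta$.

After $n$ steps we reach level $0$, where $I_0$ is constant. Then (b) follows from (\ref{f:product}).
\end{proof}

\begin{proposition}\label{p:inverse}
In every extremal configuration $c=d=a+b$, and every generic solution satisfies $\dim(uv)=a+b$.
\end{proposition}
\begin{proof}
Suppose $s>0$, and normalize as at the start of this section. Then $H$ is infinite, and the conclusions of Lemma \ref{l:climb} hold over $\cB_0$ as well. The number $s=a+b+d-T$ is unchanged when $u$ and $v$ are interchanged. So, over $\cB_0$, we have both
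$$u\in u_0+q_0K_0,\quad(u_0,q_0)\perp\xi\qquad\text{and}\qquad u\in\gamma^*K_0,\quad\dim(u/\gamma^*)>0$$
for suitable $u_0,q_0,\gamma^*$. Replace $(u_0,q_0)$ by a free conjugate over $\xi$. Then $u$ has a conjugate $\tilde u\ne u$ over $\gamma^*,u_0,q_0$. The difference $u-\tilde u$ lies in both $q_0K_0$ and $\gamma^*K_0$, so $u\in q_0K_0$. Symmetrically, $v\in\beta K_0$ for some $\beta\in V-V$ independent of $\xi$. This contradicts Lemma \ref{l:scale}(b).

Hence $T=a+b+d$, and by symmetry $T=a+b+c$. Together with $3T=2(a+b+c+d)$ this gives $c=d=a+b$.

The second assertion is a ``few sums, many products'' argument in the spirit of \cite{ER}. Let $\xi$ be any generic solution. Since $T=a+b+c$, we have $u\perp v$. Apply Lemma \ref{l:cell}, where now $k=a$ and $q=u_2-u_1$ has dimension zero over $I$. Over $e=(I,J,q)$, the elements $y_1,y_2$ are independent of dimension $b$, and $v=(y_2-y_1)/q$. Thus $v\perp e$ and $\dim(y_1/e,v)=b$.

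Let $S$ be the interval of $Y$ with index $J$, divided by $q$. Then $\dim S\le b$, and $v$ belongs to
$$V'=\{t\in V:r_{S-S}(t)\ge N^{b-\eta}\}.$$
By Lemma \ref{l:RNR}, $\E^\times(V',V')\le N^{2b+5\eta}$. As a parameter, $V'$ is a function of $e$, so it is independent of $v$. Similarly, $u$ belongs to a set $U'$, independent of $u$, with $\E^\times(U',U')\le N^{2a+5\eta}$. Taking free conjugates over $v$ and over $u$, we may assume $\xi\perp(U',V')$. Let $(\tilde u,\tilde v)$ be a free conjugate of $(u,v)$ over $x,U',V'$. Then $uv=\tilde u\tilde v$, and by the Cauchy--Schwarz inequality
$$a+b+\dim(u/x)=\dim(u,v,\tilde u,\tilde v/U',V')\le\st\log_N\E^\times(U',V')\le a+b+5\eta.$$
So $\dim(u/x)=0$, that is $\dim x=a+b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inverse}]
If the theorem fails for some $\eps$, there is a sequence of counterexamples with $\kappa\to0$ and $N\to\infty$. Each of them is described by finitely many polynomial equations and non-equations with integer coefficients. By Tarski's transfer principle for real closed fields, we may take all their elements to be real algebraic. Their ultraproduct is then an extremal configuration.

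Since $c=d=a+b$, assertion (i) holds for almost all terms of the sequence. So (ii) fails for almost all terms. But then, for generic $\xi\in X$, the product $uv$ lies in the definable set $\{t:r_{UV}(t)\ge N^\eps\}$, whose dimension is at most $a+b-\eps$. This contradicts Proposition \ref{p:inverse}.
\end{proof}

\section{The proof of Theorem \ref{t:main} and further remarks}\label{sec:main}

We return to finite sets. The argument follows the greedy scheme of \cite{BW,Shkredov,Shakan}. Put
$$\|A\|_+=\sup_{Y,Z}\frac{\sum_{x\in A}r_{Y+Z}(x)}{(|Y||Z|)^{2/3}},\qquad
\|A\|_\times=\sup_{U,V\not\ni0}\frac{\sum_{x\in A}r_{UV}(x)}{(|U||V|)^{2/3}},$$
where the suprema are over nonempty finite sets of reals. Both quantities are subadditive in $A$. If $P$ is the set counted in Definition \ref{d:D}, then $\tau|P|\le\|A\|_+(|P||G|)^{2/3}$. The multiplicative case is the same, so
\begin{equation}\label{f:norm}
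|A|D^+(A)\le\|A\|_+^3,\qquad\text{and}\qquad|A|D^\times(A)\le\|A\|_\times^3\ \text{ if }0\notin A.
\end{equation}

\begin{lemma}\label{l:quarter}
For each $\theta\in(0,1)$ there is $\lambda$ with $0<\lambda<\min\{\theta,1-\theta\}$ such that the following holds. Every $A\subset\R\setminus\{0\}$ of sufficiently large size $n$ has a subset $A'$ with $|A'|\ge n/4$ and
$$\|A'\|_+^3\le n^{1+\theta-\lambda}\qquad\text{or}\qquad\|A'\|_\times^3\le n^{2-\theta-\lambda}.$$
\end{lemma}
\begin{proof}
Put $\theta_0=\min\{\theta,1-\theta\}$, $N=n^6$ and $\eps=\theta_0/12$. Take $\kappa$ from Theorem \ref{t:inverse}, and let
$$\lambda=\min\{\kappa,\theta_0/4\},\qquad\alpha^3=n^{1+\theta-\lambda},\qquad\beta^3=n^{2-\theta-\lambda},\qquad L=1+\log n.$$
Suppose that no suitable subset exists. Then for each $A'\subseteq A$ with $|A'|\ge n/4$ there are $Y,Z$ with $\sum_{x\in A'}r_{Y+Z}(x)\ge\alpha(|Y||Z|)^{2/3}$. For some $m$, the $m$ largest summands are each at least $1/(mL)$ times the sum. Remove these $m$ elements and repeat. We obtain disjoint sets $A_i$ covering at least $3n/4$ elements, sets $Y_i,Z_i$ and numbers $t_i$ such that
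$$r_{Y_i+Z_i}\ge t_i\text{ on }A_i,\qquad t_i|A_i|\ge\alpha(|Y_i||Z_i|)^{2/3}/L.$$
Since $t_i|A_i|\le|Y_i||Z_i|$, we have $t_i\ge\alpha^3/(nL^3)\ge N^\eps$. Since $t_i\le\min\{|Y_i|,|Z_i|\}$, we have $(|Y_i||Z_i|)^{1/6}\le nL/\alpha\le n$. So $|Y_i|$ and $|Z_i|$ lie between $N^\eps$ and $N$. In the same way we obtain $A_j^*,U_j,V_j,t_j^*$ for multiplication, with $\beta$ in place of $\alpha$.

As $\sum_{i,j}|A_i\cap A_j^*|\ge n/2$, some pair satisfies $|A_i\cap A_j^*|\ge|A_i||A_j^*|/(2n)$. Let $X$ consist of the solutions of (\ref{f:eq}) in $U_j\times V_j\times Y_i\times Z_i$ with $uv\in A_i\cap A_j^*$. Then
$$|X|\ge\frac{t_it_j^*|A_i||A_j^*|}{2n}\ge\frac{n^{-2\lambda/3}}{2L^2}(|U_j||V_j||Y_i||Z_i|)^{2/3}\ge N^{-\kappa}(|U_j||V_j||Y_i||Z_i|)^{2/3}.$$
But $r_{U_jV_j}(uv)\ge t_j^*\ge N^\eps$ on $X$, which contradicts Theorem \ref{t:inverse}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
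Let $n=|A|$. Apply Lemma \ref{l:quarter} to $A\setminus\{0\}$, remove the subset found, and continue until $O_\theta(1)$ elements are left. Treat these elements, and zero if it is present, as singletons. This partitions $A$ into $O_\theta(\log 2n)$ sets $R$, each of which satisfies
$$\|R\|_+^3\le4|R|n^{\theta-\lambda}\qquad\text{or}\qquad\|R\|_\times^3\le4|R|n^{1-\theta-\lambda}.$$
Let $B$ be the union of the sets of the first kind, which include the singletons, and let $C=A\setminus B$. Subadditivity and (\ref{f:norm}) give
$$D^+(B)\ll_\theta n^{\theta-\lambda}\log^3(2n),\qquad D^\times(C)\ll_\theta n^{1-\theta-\lambda}\log^3(2n).$$
So we may take $\kappa(\theta)=\lambda/2$.

For the lower bound we use the example of Balog and Wooley \cite{BW},
$$A=\{(2i-1)2^j:1\le i\le m^2,\ 1\le j\le m\},\qquad|A|=m^3,\quad m\ge4.$$
Let $A'\subseteq A$ with $|A'|\ge|A|/2$. For some $j$, at least $m^2/2$ elements of $A'$ have this value of $j$. Take $G=\{2^{j+1}i:|i|\le m^2\}$ and $\tau=m^2/2$ in Definition \ref{d:D}. All $m^2$ numbers $(2i-1)2^j$ in $A$ are counted, so $D^+(A')\gg m$.

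Next, at least $m^3/4$ elements of $A'$ have a value of $i$ that occurs in $A'$ at least $m/4$ times. All of them are counted for $G=\{2^j:|j|\le m\}$ and $\tau=m/4$, so $D^\times(A')\gg m$. Applying this to the larger of $B$ and $C$, we get $\max\{D^+(B),D^\times(C)\}\gg|A|^{1/3}$.
\end{proof}

Corollary \ref{c:energy} follows from (\ref{f:main}), the bounds
$$\E^+(A,B)\ll D^+(B)^{1/2}|B||A|^{3/2},\qquad\E_3^+(B)\ll D^+(B)|B|^3\log(2|B|)$$
from \cite[Section 3]{Shkredov}, and their multiplicative versions.

\bigskip

Convexity alone cannot give Theorem \ref{t:main}. By Jarn\'ik's construction \cite{Jarnik}, there are an increasing strictly convex function $f$ and a set $A$ with $A,f(A)\subseteq\{1,\dots,m\}$ and $|A|\gg m^{2/3}$. Let $A'\subseteq A$ with $|A'|\ge|A|/2$. Taking $G=\{-m,\dots,m\}$ in Definition \ref{d:D}, we see that both $D^+(A')$ and $D^+(f(A'))$ are $\gg|A|^2/m\gg|A|^{1/2}$.

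The infimum of the admissible exponents in (\ref{f:main}) thus lies in $[1/3,1/2)$. The analogue of the Balog--Wooley conjecture would say that it equals $1/3$. Our method uses the independence that holds at the Szemer\'edi--Trotter threshold, and it does not decide this question.

\end{document}
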